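\documentclass{amsart}
\usepackage{amssymb,amsmath,mathrsfs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\ud}{\,{\rm d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Dom}{\mathsf D}
\newcommand{\Ran}{\mathsf R}
\newcommand{\Ker}{\mathsf N}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Spectral multipliers for Weyl pairs]{A short proof of the spectral multiplier theorem for Weyl pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L=\frac12\sum_{j=1}^d(A_j^2+B_j^2)-\frac12d$ be the harmonic oscillator of a Weyl pair $(A,B)$ on a Banach space $X$. We show that, after a change of time, $e^{-tL}$ factors through the ordinary heat semigroup on $L^2(\R^{2d};X)$. This gives a short proof of the theorem of van Neerven and Portal that, on UMD lattices, $L$ has a bounded $H^\infty$-calculus of angle zero and an $R$-bounded H\"ormander calculus. No hypothesis on the Weyl calculus of $(A,B)$ is needed, and the $H^\infty$-calculus and $R$-sectoriality are obtained on every UMD space.
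\end{abstract}

\maketitle

\section{Introduction}

Spectral multiplier theorems for the Hermite operator usually rest on its integral kernels and on the spectral theorem. Neither is at hand when position and momentum are replaced by generators $iA_1,\dots,iA_d$, $iB_1,\dots,iB_d$ of bounded groups on a Banach space $X$, subject only to the canonical commutation relations. Van Neerven and Portal \cite{NP} showed that such theorems nevertheless hold for
\[
L=\tfrac12(A^2+B^2)-\tfrac12d .
\]
Their main result \cite[Theorems 8.1 and 8.5]{NP} assumes that $X$ is a UMD lattice and that $(A,B)$ has a bounded Weyl calculus of type $0$. It states that $L$ has a bounded $H^\infty(\Sigma_\theta)$-calculus for all $\theta\in(0,\pi)$ and an $R$-bounded $\mathscr H_2^{2d+1/2}$-calculus. The proof first obtains $R$-sectoriality by transference to twisted convolutions \cite[Theorem 7.1]{NP}, and then derives square function estimates from symbol estimates.

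Van Neerven, Portal and Sharma \cite{NPS} removed the hypothesis on the Weyl calculus, for pairs on UMD lattices that are consistent with a self-adjoint pair on a Hilbert space. They keep the scheme of \cite{NP} and add weighted multiplier theorems for the twisted Laplacian and Rubio de Francia extrapolation. Arhancet, Hagedorn, Kriegler and Portal \cite{AHKP} treat more general commutation relations on non-commutative $L^p$-spaces, using nilpotent Lie groups, twisted transference and square-max decompositions. The H\"ormander order $s>d+\frac12$ appears in both papers.

Here we transfer to the ordinary Laplacian instead. We write down bounded operators $J:X\to L^2(\R^{2d};X)$ and $Q:L^2(\R^{2d};X)\to X$ such that
\begin{equation}\label{eq:intro}
Q\,e^{z\Delta/2}J=(1+z)^{-d}e^{-\log(1+z)L},\qquad \Re z>0.
\end{equation}
The proof is one Gaussian integral. For small $z$ the right-hand side is $e^{-zL}+O(|z|)$, while large times are controlled by the spectral gap of $L$. Consequently, off the null space of $L$, the operators $\phi(L)$ and $Q\phi(-\frac12\Delta)J$ differ by an absolutely convergent integral of size $O(\|\phi\|_\infty)$. The $H^\infty$-calculus of $L$ is thus inherited from that of the Laplacian. This argument uses no symbol classes, twisted convolution estimates, square functions, weights or $R$-boundedness.

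In Sections \ref{sec:pairs} and \ref{sec:osc} we construct $L$ and its semigroup from the commutation relations, so that no result of \cite{NP} is assumed. Section \ref{sec:transf} contains \eqref{eq:intro}. We use it in Section \ref{sec:R} to prove $R$-sectoriality (Theorem \ref{thm:R}) and, independently, in Section \ref{sec:calc} to bound the $H^\infty$-calculus (Theorem \ref{thm:Hinfty}). Both hold for all Weyl pairs on all UMD spaces, which answers the corresponding parts of Problem (3) in \cite[Section 9]{NP}. As in \cite{NP}, the H\"ormander calculus (Theorem \ref{thm:Horm}) then follows from the abstract criterion of Kriegler and Weis \cite{KW}. On UMD lattices we obtain every order $s>d+\frac12$.

Several ideas are borrowed. The maps $J$ and $Q$ are those of Coifman--Weiss transference \cite{CW}, with a fixed Gaussian in place of a large cube. The Gaussian factor they produce is the classical one relating the Weyl and anti-Wick quantisations \cite[Chapter 2]{Fol}. That twisted and ordinary convolutions are locally equivalent goes back to Cowling \cite{Cow}, and UMD-valued multipliers of concrete Schr\"odinger operators are compared with those of the Laplacian in \cite{BCFR}. Theorem \ref{thm:sg} and the domination argument in Lemma \ref{lem:heat} are due to \cite{NP}.

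\medskip
\emph{Notation and conventions.} Banach spaces are complex. Domain, range and null space are denoted by $\Dom$, $\Ran$ and $\Ker$. We put $\Sigma_\theta=\{z\ne0:|\arg z|<\theta\}$ and $\C_+=\Sigma_{\pi/2}$, and
\[
c(z)=\frac{\Re z}{|z|}\eqsim\frac\pi2-|\arg z|,\qquad z\in\C_+ .
\]
Constants implicit in $\lesssim$ and $\eqsim$ may depend on $d$, $X$, $(A,B)$, and on fixed angles and exponents.

\section{Preliminaries}

We list the standard facts to be used; see \cite{EN} for semigroups and \cite{HNVW1,HNVW2} for the rest. Let $Y=L^2(\R^{2d};X)$ and $M=-\frac12\Delta$ on $Y$. The heat semigroup $S(z)=e^{-zM}$, $z\in\C_+$, is convolution with
\[
h_z(w)=(2\pi z)^{-d}e^{-|w|^2/(2z)} .
\]

\subsection{UMD spaces and $R$-boundedness}
If $X$ is UMD, the Riesz projection, with multiplier $\mathbf 1_{(0,\infty)}$, is bounded on $L^2(\R;X)$. A set of operators is \emph{$R$-bounded} if
\[
\Big\|\sum_n\eps_nT_nf_n\Big\|_{L^2(\Omega;X)}\lesssim\Big\|\sum_n\eps_nf_n\Big\|_{L^2(\Omega;X)}
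\]
for all finite choices of $T_n$ from the set and $f_n\in X$, where $(\eps_n)$ is a Rademacher sequence on $\Omega$. By the contraction principle, bounded sets of scalars are $R$-bounded on $X$, and multiplications by uniformly bounded scalar functions are $R$-bounded on $Y$. $R$-boundedness is preserved by finite unions, products, and strongly closed absolutely convex hulls \cite[Chapter 8]{HNVW2}.

UMD lattices have finite cotype. Hence they satisfy the Khintchine--Maurey equivalence
\begin{equation}\label{eq:KM}
\Big\|\sum_n\eps_nf_n\Big\|_{L^2(\Omega;X)}\eqsim\Big\|\Big(\sum_n|f_n|^2\Big)^{1/2}\Big\|
\end{equation}
and have Pisier's contraction property, also called property $(\alpha)$ \cite[Theorems 7.2.13 and 7.5.20]{HNVW2}.

\subsection{$H^\infty$-calculus}
Let $-T$ generate an analytic $C_0$-semigroup on $\C_+$ that is bounded on every smaller sector. Then $T$ is sectorial of angle $0$. For $0<\nu<\frac\pi2$, $\vartheta=\frac12(\pi-\nu)$ and $\arg\lambda=\pm\nu$, its resolvent is the Laplace transform
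\begin{equation}\label{eq:Laplace}
R(\lambda,T)=(\lambda-T)^{-1}=-\int_{e^{\pm i\vartheta}\R_+}e^{\lambda z}e^{-zT}\ud z,
\end{equation}
and on this ray $|e^{\lambda z}|=e^{-|\lambda||z|\sin(\nu/2)}$. If the semigroup is $R$-bounded on every smaller sector, then $T$ is $R$-sectorial of every angle in $(0,\pi)$ \cite[Proposition 10.3.3]{HNVW2}.

Let $H^1(\Sigma_\theta)$ consist of the holomorphic functions $\phi$ on $\Sigma_\theta$ for which $\sup_{|\nu|<\theta}\int_0^\infty|\phi(te^{i\nu})|\frac{{\rm d}t}{t}$ is finite. For such $\phi$ one sets
\[
\phi(T)=\frac1{2\pi i}\int_{\partial\Sigma_\nu}\phi(\lambda)R(\lambda,T)\ud\lambda,\qquad0<\nu<\theta .
\]
The operator $T$ has a \emph{bounded $H^\infty(\Sigma_\theta)$-calculus} if $\|\phi(T)\|\lesssim\|\phi\|_\infty$ for all $\phi\in H^1(\Sigma_\theta)\cap H^\infty(\Sigma_\theta)$. If $X$ is UMD, then $M$ has such a calculus for every $\theta\in(0,\pi)$. This is a consequence of the Mihlin theorem; see \cite[Theorem 10.2.25]{HNVW2}.

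\subsection{H\"ormander calculus}
Fix a non-zero $\psi\in C_{\rm c}^\infty(0,\infty)$. For $s>\frac12$, the class $\mathscr H_2^s$ is normed by $\sup_{t>0}\|\psi\,\phi(t\,\cdot)\|_{W^{s,2}(\R)}$. An $\mathscr H_2^s$-calculus is \emph{$R$-bounded} if it maps the unit ball to an $R$-bounded set. As in \cite{KW}, the calculus of a non-injective operator is taken on the closure of its range.

\begin{proposition}[{\cite[Theorem 1.1(1)]{KW}}]\label{prop:KW}
Let $T$ be sectorial of angle $0$, with dense domain and range, on a space with Pisier's contraction property. Suppose that $T$ has a bounded $H^\infty(\Sigma_\theta)$-calculus for some $\theta<\frac\pi2$, and that $\{c(z)^\alpha e^{-zT}:z\in\C_+\}$ is $R$-bounded for some $\alpha>0$. Then $T$ has an $R$-bounded $\mathscr H_2^s$-calculus for all $s>\alpha+\frac12$.
\end{proposition}

\section{Weyl pairs}\label{sec:pairs}

Throughout, $(A,B)$ is a \emph{Weyl pair} of dimension $d$ on $X$. This means that $iA_1,\dots,iA_d$ generate commuting bounded $C_0$-groups, that $iB_1,\dots,iB_d$ do so as well, and that
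\[
e^{isA_j}e^{itB_k}=e^{-ist\delta_{jk}}e^{itB_k}e^{isA_j},\qquad s,t\in\R .
\]
For $w=(u,v)\in\R^{2d}$ let $W(w)=e^{\frac i2u\cdot v}\prod_je^{iu_jA_j}\prod_ke^{iv_kB_k}$. This family is bounded and strongly continuous, and the commutation relations give
\begin{equation}\label{eq:W}
W(w)W(w')=e^{\frac i2\sigma(w,w')}W(w+w'),\qquad\sigma(w,w')=u'\cdot v-u\cdot v'.
\end{equation}
For $k\in L^1(\R^{2d})$ put
\[
W[k]f=\int_{\R^{2d}}k(w)W(w)f\ud w,\qquad\text{so that}\quad\|W[k]\|\lesssim\|k\|_1 .
\]
Relabel $A_1,\dots,A_d,B_1,\dots,B_d$ as $C_1,\dots,C_{2d}$, so that $e^{itC_j}=W(te_j)$, and let
\[
L_0=\frac12\sum_{j=1}^{2d}C_j^2-\frac d2,\qquad\Dom(L_0)=\bigcap_{j=1}^{2d}\Dom(C_j^2).
\]

\begin{lemma}\label{lem:radial}
Let $k$ be a radial Schwartz function and $H=-\frac12\Delta+\frac18|w|^2-\frac d2$. Then $W[k]$ maps $X$ into $\Dom(L_0)$ and $L_0W[k]=W[Hk]$. On $\Dom(L_0)$ we also have $W[k]L_0=W[Hk]$.
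\end{lemma}

\begin{proof}
Put $\sigma_j(w)=\sigma(e_j,w)$, which does not depend on $w_j$. For any Schwartz function $k$, \eqref{eq:W} gives
\[
e^{itC_j}W[k]=W\big[e^{\frac i2t\sigma_j}k(\cdot-te_j)\big],\qquad
W[k]e^{itC_j}=W\big[e^{-\frac i2t\sigma_j}k(\cdot-te_j)\big].
\]
Differentiate at $t=0$ and write $D_j^\pm=i\partial_j\pm\frac12\sigma_j$. We obtain $C_jW[k]=W[D_j^+k]$ on $X$ and $W[k]C_j=W[D_j^-k]$ on $\Dom(C_j)$. Apply these rules twice and use
\[
\sum_j(D_j^\pm)^2k=-\Delta k+\tfrac14|w|^2k\pm i\sigma(\nabla k,w).
\]
For radial $k$ the last term vanishes, since $\nabla k(w)$ is a multiple of $w$.
\end{proof}

\section{The operator $A^2+B^2$}\label{sec:osc}

For $z\in\C_+$ put $\kappa=(e^z-1)^{-1}$ and define
\begin{equation}\label{eq:Mehler}
P(z)=W[p_z],\qquad p_z(w)=\Big(\frac{1+\kappa}{2\pi}\Big)^de^{-\frac12(\kappa+\frac12)|w|^2}.
\end{equation}
We have $1+\kappa=(1-e^{-z})^{-1}$ and
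\[
\rho:=\Re\kappa+\frac12=\frac{1-e^{-2\Re z}}{2|1-e^{-z}|^2}>0 .
\]
From $1-e^{-z}=z\int_0^1e^{-tz}\ud t$ we get $c(z)|1-e^{-z}|\le1-e^{-\Re z}$, and therefore
\begin{equation}\label{eq:c}
c(z)\le\frac{2\rho}{|1+\kappa|}.
\end{equation}

\begin{theorem}\label{thm:sg}
The operators $P(z)$ form an analytic $C_0$-semigroup on $\C_+$, bounded on every smaller sector. Its generator is $-L$, where $L$ is the closure of $L_0$.
\end{theorem}

\begin{proof}
The map $z\mapsto p_z\in L^1(\R^{2d})$ is holomorphic, and \eqref{eq:c} gives
\[
\|p_z\|_1=(|1+\kappa|/\rho)^d\le(2/c(z))^d .
\]
As $t\downarrow0$, the positive Gaussians $p_t$ concentrate at the origin and their mass tends to $1$. Thus $P(t)\to I$ strongly. Since $\kappa'=-\kappa(1+\kappa)$,
\[
-\partial_zp_z=\big(d\kappa-\tfrac12\kappa(1+\kappa)|w|^2\big)p_z=Hp_z .
\]
By Lemma \ref{lem:radial}, $P(z)$ maps $X$ into $\Dom(L_0)$, with $P'(z)=-L_0P(z)$ on $X$ and $P'(z)=-P(z)L_0$ on $\Dom(L_0)$. Hence $t\mapsto P(z-t)P(t)$ has derivative zero on $(0,\Re z)$, and its strong limit at $t=0$ is $P(z)$. Analytic continuation gives the semigroup law.

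For $f\in\Dom(L_0)$ we have $P(t)f-f=-\int_0^tP(s)L_0f\ud s$, so the generator extends $-L_0$. The subspace $\Dom(L_0)$ contains the range of every $P(t)$, $t>0$. It is therefore dense and invariant, hence a core.
\end{proof}

\begin{corollary}[Ground states]\label{cor:ground}
There is a projection $\Pi$ such that $P(z)\Pi=\Pi P(z)=\Pi$ for $z\in\C_+$ and
\[
\|P(z)-\Pi\|\lesssim e^{-\Re z},\qquad\Re z\ge1 .
\]
The operator $L$ vanishes on $\Ran(\Pi)$, and its part in $\Ker(\Pi)$ is invertible. In particular $\Ran(L)=\Ker(\Pi)$.
\end{corollary}

\begin{proof}
With $q=e^{-z}$ we have $\kappa=q/(1-q)$, and \eqref{eq:Mehler} defines a holomorphic operator-valued function of $q$ on the whole unit disc. Let $\Pi$ be its value at $q=0$. The estimate follows, and letting times tend to infinity in the semigroup law gives the identities. The semigroup is the identity on $\Ran(\Pi)$ and is exponentially stable on $\Ker(\Pi)$, which proves the rest.
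\end{proof}

\section{Transference}\label{sec:transf}

Define bounded operators $J:X\to Y$ and $Q:Y\to X$ by
\[
Jf(w)=e^{-|w|^2/4}W(w)f,\qquad QF=\frac1{(2\pi)^d}\int_{\R^{2d}}e^{-|w|^2/4}W(-w)F(w)\ud w .
\]

\begin{proposition}[Transference]\label{prop:transf}
For all $\zeta\in\C_+$,
\[
QS(\zeta)J=(1+\zeta)^{-d}P(\log(1+\zeta)).
\]
\end{proposition}

\begin{proof}
Since $h_\zeta$ is even, $S(\zeta)Jf(w)=\int h_\zeta(y)Jf(w+y)\ud y$. By \eqref{eq:W} we have $W(-w)W(w+y)=e^{-\frac i2\sigma(w,y)}W(y)$. Fubini's theorem and the substitution $w\mapsto w-\frac12y$ now give $QS(\zeta)J=W[gh_\zeta]$, where
\begin{align*}
g(y)&=\frac1{(2\pi)^d}\int_{\R^{2d}}e^{-\frac14|w|^2-\frac14|w+y|^2}e^{-\frac i2\sigma(w,y)}\ud w\\
&=\frac{e^{-|y|^2/8}}{(2\pi)^d}\int_{\R^{2d}}e^{-\frac12|w|^2}e^{-\frac i2\sigma(w,y)}\ud w=e^{-|y|^2/4}.
\end{align*}
The point $z=\log(1+\zeta)$ lies in $\C_+$ and has $\kappa=1/\zeta$. So \eqref{eq:Mehler} reads $p_z=(1+\zeta)^dgh_\zeta$.
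\end{proof}

\section{$R$-Sectoriality of $L$}\label{sec:R}

This section is needed for the H\"ormander calculus, but not for the $H^\infty$-calculus.

\begin{theorem}[$R$-Sectoriality]\label{thm:R}
If $X$ is UMD, then $\{c(z)^\alpha e^{-zL}:z\in\C_+\}$ is $R$-bounded for $\alpha=2d$. In particular, $L$ is $R$-sectorial of every angle in $(0,\pi)$. If $X$ is a UMD lattice, the set is $R$-bounded for every $\alpha>d$.
\end{theorem}

The corresponding bounds for the heat semigroup are standard. We recall their proof.

\begin{lemma}\label{lem:heat}
The set $\{c(z)^\alpha S(z):z\in\C_+\}$ is $R$-bounded on $Y$ for $\alpha\ge2d$ if $X$ is UMD, and for $\alpha\ge d$ if $X$ is a UMD lattice.
\end{lemma}

\begin{proof}
The operator $S(z)$ is the product of the $2d$ Fourier multipliers
\[
m_z(\xi_j)=e^{-z\xi_j^2/2}=\int_\R m_z'(a)\mathbf 1_{(a,\infty)}(\xi_j)\ud a,\qquad\|m_z'\|_1=2/c(z).
\]
The multipliers $\mathbf 1_{(a,\infty)}(\xi_j)$ form an $R$-bounded set, being conjugates of one Riesz projection by the unimodular functions $e^{iaw_j}$. Taking absolutely convex hulls and products proves the first claim.

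For the second, note that $c(z)^d|h_z|=h_t$ with $t=|z|/c(z)$. Thus $|c(z)^dS(z)F|\le S(t)|F|$ in the UMD lattice $Y$. By \eqref{eq:KM}, such a domination preserves $R$-boundedness, and $\{S(t):t>0\}$ is $R$-bounded by the first claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:R}]
Let $\alpha>d$ be an exponent allowed by Lemma \ref{lem:heat}. We split $\C_+$ into two parts.

If $\Re\kappa\ge1$, put $\zeta=1/\kappa=e^z-1$. Then $\zeta\in\C_+$ and $|\zeta|\le1$. Since $P(z)$ depends only on $e^z$, Proposition \ref{prop:transf} gives $P(z)=(1+\zeta)^dQS(\zeta)J$. By \eqref{eq:c}, $c(z)\le3\Re\kappa/|\kappa|=3c(\zeta)$. So these operators $c(z)^\alpha P(z)$ form an $R$-bounded set by Lemma \ref{lem:heat}.

If $\Re\kappa<1$, then $\rho<\frac32$. Using \eqref{eq:c} and $|1+\kappa|\ge\frac12$, we find
\[
c(z)^\alpha|p_z(w)|\lesssim\rho^\alpha e^{-\rho|w|^2/2}\lesssim(1+|w|)^{-2\alpha}=:G(w),
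\]
and $G\in L^1(\R^{2d})$. For any kernels with $|k_n|\le G$, Minkowski's inequality and the contraction principle give, with norms in $L^2(\Omega;X)$,
\[
\Big\|\sum_n\eps_nW[k_n]f_n\Big\|\lesssim\int_{\R^{2d}}\Big\|\sum_n\eps_nk_n(w)f_n\Big\|\ud w\lesssim\|G\|_1\Big\|\sum_n\eps_nf_n\Big\| .
\]
Hence the remaining operators $c(z)^\alpha P(z)$ form an $R$-bounded set too.
\end{proof}

\section{Functional calculus of $L$}\label{sec:calc}

\begin{theorem}[Bounded $H^\infty$-calculus]\label{thm:Hinfty}
For every Weyl pair on a UMD space, $L$ has a bounded $H^\infty(\Sigma_\theta)$-calculus for all $\theta\in(0,\pi)$.
\end{theorem}

\begin{proof}
Fix $0<\nu<\min\{\theta,\frac\pi2\}$, let $\vartheta=\frac12(\pi-\nu)$, and put
\[
E(z)=\big(P(z)-QS(z)J\big)(I-\Pi).
\]
We claim that
\begin{equation}\label{eq:E}
\|E(z)\|\lesssim\min\{|z|,|z|^{-1}\},\qquad|\arg z|=\vartheta .
\end{equation}
By continuity, only small and large $|z|$ need to be considered.

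For small $|z|$ we have $|\log(1+z)-z|\le|z|^2$. Since $P$ is bounded on a sector slightly larger than $\Sigma_\vartheta$, Cauchy's estimate gives $\|P'\|\lesssim1/|z|$ on the segment from $z$ to $\log(1+z)$. Hence $\|P(\log(1+z))-P(z)\|\lesssim|z|$. As $(1+z)^{-d}=1+O(|z|)$, Proposition \ref{prop:transf} yields \eqref{eq:E}.

For large $|z|$, Corollary \ref{cor:ground} gives $\|P(z)(I-\Pi)\|\lesssim e^{-|z|\cos\vartheta}$. It also shows that $P(\log(1+z))$ stays bounded, so $\|QS(z)J\|\lesssim|z|^{-d}$ by Proposition \ref{prop:transf}. This proves the claim.

Now let $\phi\in H^1(\Sigma_\theta)\cap H^\infty(\Sigma_\theta)$. Since $R(\lambda,L)\Pi=\lambda^{-1}\Pi$, Cauchy's theorem gives $\phi(L)\Pi=0$. Applying \eqref{eq:Laplace} to both $L$ and $M$, we obtain
\begin{align*}
\|\phi(L)-Q\phi(M)J(I-\Pi)\|
&\le\frac{\|\phi\|_\infty}{2\pi}\int_{\partial\Sigma_\nu}\big\|\big(R(\lambda,L)-QR(\lambda,M)J\big)(I-\Pi)\big\|\,|{\rm d}\lambda|\\
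&\le\frac{\|\phi\|_\infty}{2\pi}\sum_\pm\int_0^\infty\!\!\int_0^\infty e^{-rt\sin(\nu/2)}\|E(te^{\pm i\vartheta})\|\ud t\ud r\\
&=\frac{\|\phi\|_\infty}{2\pi\sin(\nu/2)}\sum_\pm\int_0^\infty\|E(te^{\pm i\vartheta})\|\,\frac{{\rm d}t}{t}.
\end{align*}
The last integrals are finite by \eqref{eq:E}. Since $X$ is UMD, $\|\phi(M)\|\lesssim\|\phi\|_\infty$, and the theorem follows.
\end{proof}

\begin{theorem}[H\"ormander calculus]\label{thm:Horm}
For every Weyl pair on a UMD lattice, $L$ has an $R$-bounded $\mathscr H_2^s$-calculus for all $s>d+\frac12$, and in particular for $s=2d+\frac12$. On a UMD space with Pisier's contraction property, the same holds for all $s>2d+\frac12$.
\end{theorem}

\begin{proof}
By Corollary \ref{cor:ground}, the part of $L$ in $\Ran(L)=\Ker(\Pi)$ is invertible. This closed subspace inherits the contraction property from $X$. By Theorems \ref{thm:R} and \ref{thm:Hinfty}, Proposition \ref{prop:KW} applies there, with any $\alpha\in(d,s-\frac12)$ in the first case and with $\alpha=2d$ in the second.
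\end{proof}

\section{Open problems}

The argument above leaves two questions unanswered.
\begin{enumerate}
\item Does Theorem \ref{thm:Horm} hold for all $s>d+\frac12$ on every UMD space with the contraction property? By the proof of Theorem \ref{thm:R}, it would suffice to establish Lemma \ref{lem:heat} on such spaces for all $\alpha>d$.
\item Does every Weyl pair on a UMD space have a bounded Weyl calculus of type $0$? This is Problem (2) in \cite[Section 9]{NP}. The present proof bypasses that property and does not decide it.
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{AHKP} C. Arhancet, L. Hagedorn, C. Kriegler, and P. Portal, \emph{The harmonic oscillator on the Moyal--Groenewold plane: an approach via Lie groups and twisted Weyl tuples}, arXiv:2312.06143.

\bibitem{BCFR} J.\,J. Betancor, R. Crescimbeni, J.\,C. Fari\~na, and L. Rodr\'iguez-Mesa, \emph{Multipliers and imaginary powers of the Schr\"odinger operators characterizing UMD Banach spaces}, arXiv:1109.0429.

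\bibitem{CW} R.\,R. Coifman and G. Weiss, \emph{Transference Methods in Analysis}, CBMS Regional Conference Series in Mathematics 31, Amer. Math. Soc., 1976.

\bibitem{Cow} M. Cowling, \emph{A remark on twisted convolution}, Rend. Circ. Mat. Palermo (2), Suppl. 1 (1981), 203--209.

\bibitem{EN} K.-J. Engel and R. Nagel, \emph{One-Parameter Semigroups for Linear Evolution Equations}, Springer, 2000.

\bibitem{Fol} G.\,B. Folland, \emph{Harmonic Analysis in Phase Space}, Princeton University Press, 1989.

\bibitem{HNVW1} T. Hyt\"onen, J. van Neerven, M. Veraar, and L. Weis, \emph{Analysis in Banach Spaces, Volume I}, Springer, 2016.

\bibitem{HNVW2} T. Hyt\"onen, J. van Neerven, M. Veraar, and L. Weis, \emph{Analysis in Banach Spaces, Volume II}, Springer, 2017.

\bibitem{KW} C. Kriegler and L. Weis, \emph{Spectral multiplier theorems via $H^\infty$ calculus and $R$-bounds}, Math. Z. 289 (2018), 405--444; arXiv:1612.04142.

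\bibitem{NP} J. van Neerven and P. Portal, \emph{The Weyl calculus for group generators satisfying the canonical commutation relations}, arXiv:1806.00980.

\bibitem{NPS} J. van Neerven, P. Portal, and H. Sharma, \emph{Spectral multiplier theorems for abstract harmonic oscillators on UMD lattices}, arXiv:2201.03082.

\end{thebibliography}

\end{document}
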